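\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bk}{\mathbf k}
\newcommand{\bM}{\mathbf M}

\begin{document}

\begin{center}
{\large\bf The Long--Ramakrishna supercongruence in every rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Long and Ramakrishna evaluated a truncated very-well-poised series modulo $p^6$ in terms of $\Gamma_p(1/3)^9$. We show that their formula is the case $d=3$ of an infinite family. For every $d\ge3$, a $(d-2)$-fold sum is evaluated in terms of $\Gamma_p(1/d)^{3d}$ modulo $p^{(d-2)^2+5}$ or a higher power. The result covers all invertible residue classes of $p$ modulo $d$, and it has a Dwork-type extension to all prime powers. We also obtain a closed-form supercongruence for every rational parameter in $(0,1)$ and every even exponent at least four, and a $q$-supercongruence modulo $\Phi_n(q)^{(d-2)^2+5}$. The proofs express the truncated sums through a Frobenius matrix, whose determinant we compute from the $C_r$ Jackson summation.

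\section{Introduction}

Write $(x)_k=x(x+1)\cdots(x+k-1)$. For an odd prime $p$, Morita's function $\Gamma_p$ is the continuous function on $\Z_p$ with $\Gamma_p(k)=(-1)^k\prod_{0<j<k,\ p\nmid j}j$ for positive integers $k$. Strengthening the conjecture (D.2) of Van Hamme \cite{VH}, Long and Ramakrishna \cite{LR} proved that, modulo $p^6$,
\begin{equation}\label{LR}
\sum_{k=0}^{p-1}(6k+1)\frac{(1/3)_k^6}{k!^6}\equiv
\begin{cases}
-p\,\Gamma_p(1/3)^9,& p\equiv1\pmod 6,\\[2pt]
-\frac{10}{27}p^4\,\Gamma_p(1/3)^9,& p\equiv5\pmod 6.
\end{cases}
\end{equation}
Swisher \cite{Sw} conjectured extensions of Van Hamme's congruences to prime powers. Congruences of that kind are now said to be of Dwork type; see \cite{GZ2}. Guo, Liu and Schlosser \cite{GLS} studied integer shifts of the parameter $1/3$.

We use the notation $(x;q)_k=\prod_{0\le j<k}(1-xq^j)$ and $[k]=(1-q^k)/(1-q)$, and $\Phi_n(q)$ denotes the $n$-th cyclotomic polynomial. Guo and Schlosser \cite{GS} found a partial $q$-analogue of \eqref{LR}. Wei \cite{Wei} evaluated their sum modulo $[n]\Phi_n(q)^4$ for $n\equiv1\pmod3$ and modulo $[n]\Phi_n(q)^5$ for $n\equiv2\pmod 3$, and remarked on how few congruences of such high order are known.

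The closed form in \eqref{LR} has appeared to be special to the denominator $3$. When $1/3$ is replaced by another rational number, Wei's method gives a double sum on the right-hand side. For the natural family with summand $(2dk+1)(1/d)_k^{2d}/k!^{2d}$ and its relatives, the results of \cite{GS,GS2} are divisibility statements. We show that a closed form exists for every $d$, provided that the rank of the sum grows with $d$.

Fix an integer $d\ge2$ and a rational number $0<\alpha<1$. Let $D$ be the denominator of $d\alpha$, and let $p\ge2dD+3$ be a prime. There is a unique rational number $0<\alpha'<1$ such that
\[
N=p\alpha'-\alpha\in\{0,1,\dots,p-1\},
\]
and it has the same denominator as $\alpha$. Put $\alpha_0=\alpha$, $\alpha_{j+1}=\alpha_j'$ and $\ell_j=\lceil d\alpha_j\rceil-1$. For $\bk=(k_1,\dots,k_r)$ define
\[
U_\alpha(\bk)=\prod_{1\le i<j\le r}(k_j-k_i)(k_i+k_j+\alpha)\prod_{i=1}^r(2k_i+\alpha)\frac{(\alpha)_{k_i}^{2d}}{k_i!^{2d}}.
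\]
For a vector $\bM$ of positive integers, $\bk<\bM$ means that $0\le k_i<M_i$ for all $i$.

If $c=d\alpha$ is an integer, we also need a polynomial weight. With $B_j(x)$ the Bernoulli polynomials, let
\[
\Theta_\alpha(z)=\exp\bigg(-\sum_{i\ge1}\frac{2d\,B_{2i+1}(\alpha/2)}{i(2i+1)}z^i\bigg),\qquad
\theta_\alpha(\bk)=\frac{\partial^{c-1}}{\partial z^{c-1}}\bigg(\Theta_\alpha(z)\prod_{i=1}^{r}\Big(1-\big(k_i+\tfrac\alpha2\big)^2z\Big)\bigg)\bigg|_{z=0}.
\]
In particular, $\theta_{1/d}=1$. Our main result is the following.

\begin{thm}\label{thmA}
Let $d\ge3$, $r=d-2$ and $d\alpha\in\Z$, and put $T_\alpha(\bM)=\sum_{\bk<\bM}\theta_\alpha(\bk)U_\alpha(\bk)$. For every prime $p\ge2d+3$, every $s\ge1$ and every $\bM$,
\[
T_\alpha(p^s\bM)\equiv(-1)^{d\alpha+N\binom d2}\,p^{(d-2)^2+3\ell_1}\,\Gamma_p(\alpha)^{3d}\,T_{\alpha'}(p^{s-1}\bM)\pmod{p^E},
\]
where $E=\sum_{j=1}^s\big((d-2)^2+\max\{5,\,3\ell_j+2\}\big)$.
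\end{thm}

For $d=3$ we have $E=6s$ and $\theta_{2/3}(0)=-5/27$. Thus $s=M_1=1$ gives both cases of \eqref{LR} for $p\ge11$. With one more summation variable, no condition on $d\alpha$ is needed.

\begin{thm}\label{thmB}
Let $d\ge2$ and $r=d-1$, and put $S_\alpha(\bM)=\sum_{\bk<\bM}U_\alpha(\bk)$. For every prime $p\ge2dD+3$, every $s\ge1$ and every $\bM$,
\[
S_\alpha(p^s\bM)\equiv(-1)^{N\binom d2}\,p^{(d-1)^2+\ell_1}(d\alpha'-\ell_1)_{\ell_1}\frac{\Gamma_p(\alpha)^d}{\Gamma_p(d\alpha)}\,S_{\alpha'}(p^{s-1}\bM)\pmod{p^E},
\]
where $E=\sum_{j=1}^s\big((d-1)^2+\max\{3,\,\ell_j+2\}\big)$.
\end{thm}

The case $d=2$ concerns the series in Van Hamme's (C.2) and (G.2). Our third result is a $q$-analogue of Theorem \ref{thmA}. For $r=d-2$, put
\[
T(\bM;q)=\sum_{\bk<\bM}\prod_{1\le i<j\le r}[dk_j-dk_i][dk_i+dk_j+1]\prod_{i=1}^r[2dk_i+1]\frac{(q;q^d)_{k_i}^{2d}}{(q^d;q^d)_{k_i}^{2d}}q^{d(d-1-i)k_i}.
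\]

\begin{thm}\label{thmC}
Let $d\ge3$, and let $n>1$ be odd with $n\equiv1\pmod d$. Then, modulo $\Phi_n(q)^{(d-2)^2+5}$,
\[
T(n\bM;q)\equiv(-1)^{(n-1)(d-1)/2}\,q^{(n^2-1)(d-1)(5-d)/4}\bigg(\frac{[n^2]}{n}\bigg)^{(d-2)^2}\frac{n^3}{g_n(q)^{3d}}\,T(\bM;q^{n^2}),
\]
where
\[
g_n(q)=\sum_{l=0}^4\frac{(q^d;q^d)_{ln+(n-1)/d}}{(q^{dn^2};q^{dn^2})_l}\prod_{0\le j\le4,\ j\ne l}\frac{dj+1}{d(j-l)}.
\]
\end{thm}

For $d=3$ and $M_1=1$, this determines the sum of \cite[Theorem 1.1]{Wei} modulo $\Phi_n(q)^6$ for odd $n$. That is one more power of $\Phi_n(q)$ than in \cite{Wei}.

If $M_i=i$ and $s=1$, only the term $\bk=(0,1,\dots,r-1)$ survives on the right-hand sides. We then get closed forms.

\begin{cor}
Let $d\ge3$, and let $p\ge2d+3$ be a prime with $p\equiv1\pmod d$. Then, modulo $p^{(d-2)^2+5}$,
\[
\sum_{k_1=0}^{p-1}\sum_{k_2=0}^{2p-1}\cdots\sum_{k_{d-2}=0}^{(d-2)p-1}U_{1/d}(\bk)\equiv-(-1)^{(p-1)(d-1)/2}\,p^{(d-2)^2}\,\Gamma_p(1/d)^{3d}\,U_{1/d}(0,1,\dots,d-3).
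\]
\end{cor}

By Vandermonde's formula, this sum is a determinant of single sums. For example, if $d=4$ and $A_j(M)=\sum_{k<M}(8k+1)^j(1/4)_k^8/k!^8$, then
\[
A_1(p)A_3(2p)-A_3(p)A_1(2p)\equiv-\frac{45}{4096}\,p^4\,\Gamma_p(1/4)^{12}\pmod{p^9}.
\]
Taking $d=3$ in Theorem \ref{thmB} gives a closed form for the sixth-power sums with general denominator studied in \cite{Wei}.

\begin{cor}
Let $e\ge3$, let $p\ge6e+3$ be a prime with $p\equiv1\pmod e$, and put $A_j(M)=\sum_{k<M}(2ek+1)^j(1/e)_k^6/k!^6$. Then
\[
A_1(p)A_3(2p)-A_3(p)A_1(2p)\equiv(-1)^{(p-1)/e}\,\frac{4(e+1)(2e+1)}{e^5}\,p^4\,\frac{\Gamma_p(1/e)^3}{\Gamma_p(3/e)}\pmod{p^7}.
\]
\end{cor}

The modulus grows with $d$ because the leading power of $p$ does. For $s=1$, the precision beyond that power is $p^5$ or $p^2$ in Theorem \ref{thmA}, exactly as in \eqref{LR}. We do not claim that the moduli are optimal.

Our proof draws on several earlier ideas. Deforming a truncated sum until it terminates is the method of \cite{LR} and the creative microscoping of Guo and Zudilin \cite{GZ}; see also \cite{PTW}. Frobenius matrices that vary continuously with the parameters are due to Dwork \cite{Dw}. The determinantal reading of the $C_r$ identities appears in Rains and Spiridonov \cite{RS}, and the base $q^{n^2}$ goes back to Clark \cite{Cl}. We combine these ideas as follows. In place of finitely many terminating specializations and the Chinese remainder theorem, we use a dense set of them. This determines the determinant of the Frobenius matrix exactly.

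Section 2 constructs this matrix with free parameters and evaluates its determinant. Theorems \ref{thmA} and \ref{thmB} are deduced in Section 3, and Theorem \ref{thmC} in Section 4.

\section{A parametric identity for truncated sums}

We treat two settings at once.
\begin{itemize}
\item[(P)] Here $n=p\ge2dD+3$, $X=\cR=\Z_p$ and $\varpi=p$. Put $\br y=y$ and $\br x'=-px$.
\item[(Q)] Here $n$ is as in Theorem \ref{thmC} and $\alpha=\alpha'=1/d$. Let $X$ be the ring of rationals with denominator prime to $n$, let $\zeta$ be a primitive $n$-th root of unity, and let $\cR=\mathbb Q(\zeta)[[\varpi]]$. For $y\in X$ put $q^y=\zeta^ye^{\varpi y}$, $\br y=q^{dy/2}-q^{-dy/2}$ and $\br x'=\br{n^2x}$.
\end{itemize}
In (Q), a rational function of $q$ is divisible by $\Phi_n(q)^k$ exactly when it lies in $\varpi^k\cR$. In both settings $n$ is odd, and $\br y$ is a unit for $y\notin nX$. Let $v$ be the valuation of $\cR$, and put
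\[
m=2d,\quad N=n\alpha'-\alpha,\quad c=d\alpha,\quad t=d\alpha',\quad \ell=\lceil t\rceil-1=\lfloor dN/n\rfloor.
\]
We write
\[
\br y_k=\br y\br{y+1}\cdots\br{y+k-1},\qquad e_j(y)=\br{2y}\br y^{2j-2}.
\]
A prime on an expression built from brackets means that $\br{\cdot}$ is replaced by $\br{\cdot}'$. Note that $\br x^2-\br y^2=\br{x+y}\br{x-y}$.

Let $w(i)=\min\{i,(i+2m)/3\}$, and let $\cA$ consist of the series $f=\sum f_ix^i$ with $f_i\in\cR$ and $v(f_i)\ge w(i)$. Since $w$ is increasing and subadditive, $\cA$ is a ring that is stable under $x\mapsto\pm x+x_0$ for $x_0\in X$. It contains $\cR[[\varpi x]]$, and its elements converge on $X$. The \emph{symbol} of $f$ is
\[
\sum_{i<m}(\varpi^{-i}f_i\bmod\varpi)\,z^i\in(\cR/\varpi)[z]/(z^m).
\]
Taking symbols is a ring homomorphism. The symbol is unchanged by a shift $x\mapsto x+x_0$.

Put $\rho(y)=\br y$ for $y\notin nX$, and $\rho(nx)=\br{nx}/\br x'$, extended to $x=0$ as a power series. Let $\nu=1/\rho(0)$. Thus $\nu=-1$ in (P) and $\nu=n$ in (Q).

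\begin{lem}\label{lemG}
There is a function $G:X\to\cR^\times$ with $G(1)=1$ and $G(y+1)=\rho(y)G(y)$, such that $G(nx+k)\in\cA$ for every integer $k$. In {\rm(Q)} these series lie in $\cR[[\varpi x]]$. For $y\equiv-k\pmod{nX}$ with $0\le k<n$, we have
\begin{equation}\label{refl}
G(y)G(1-y)=(-1)^k\nu,
\end{equation}
and in {\rm(P)} we have $G(y)=(-1)^{k+1}\Gamma_p(y)$.
\end{lem}

\begin{proof}
In (P), define $G$ by the last formula. The recurrence is then that of $\Gamma_p$. We use the standard expansion $\lambda(x)=\log\Gamma_p(px)=\sum_{i\text{ odd}}\lambda_i(px)^i$, in which $\lambda_i\in\Z_p$ for $i<p$ and $i(i-1)p\lambda_i\in\Z_p$ for all $i$; see \cite[Chapter 7]{Ro}. Since $p\ge m+3$, we have $i-1-\log_pi\ge w(i)$ for $i\ge p$. Hence $\lambda\in\cA$. The coefficient of $x^i$ in $\lambda^k$ has valuation at least $(i+2k)/3$, and $v(k!)\le2(k-m)/3$ for $k\ge p$. So $\Gamma_p(px)=\exp\lambda\in\cA$. The other residue classes follow from the recurrence.

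In (Q), we have $\prod_{k=1}^n(\zeta^{dk/2}Y-\zeta^{-dk/2}Y^{-1})=Y^n-Y^{-n}$ because $n$ is odd. It follows that $\prod_{k=1}^n\rho(nx+k)\in1+\varpi\cR[[\varpi x]]$. By Faulhaber's formula, its logarithm equals $\lambda(x+1)-\lambda(x)$ for some $\lambda\in\varpi x\cR[[\varpi x]]$. Put $G(nx+1)=\exp\lambda(x)$, and extend $G$ by the recurrence.

In both settings, the recurrence gives \eqref{refl} for integers $y$. A series in $\cA$ that vanishes on $\Z$ is zero, so \eqref{refl} holds on $X$.
\end{proof}

Now let $b=(b_1,\dots,b_m)\in X^m$ satisfy $\sum b_j=t$, and put $a_j=nb_j-N/2$. Then $\sum a_j=c$. Call a function of $b$ \emph{regular} if it is continuous in (P), and if it is a polynomial modulo every power of $\varpi$ in (Q). Define
\[
u_k(y)=\prod_{j=1}^m\frac{\br{y+a_j}_k}{\br{1+y-a_j}_k},\qquad
u'_k(x)=\prod_{j=1}^m\frac{\br{x+b_j}'_k}{\br{1+x-b_j}'_k},
\]
\[
W(y)=\prod_{j=1}^mG(a_j+y)G(a_j-y),\qquad A^{\pm}(x)=\prod_{j=1}^m\br{x\pm b_j}'.
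\]

\begin{prop}\label{propF}
There is a $(d-1)\times(d-1)$ matrix $F$ of regular $\cR$-valued functions of $b$ with the following properties. Its last $\ell$ columns are divisible by $\varpi$. If $x\in\{b_1,\dots,b_m\}$, $y=nx-N/2$, $M\ge1$ and $1\le j\le d-1$, then
\begin{equation}\label{frob}
W(y)\sum_{k<nM}e_j(y+k)u_k(y)-\sum_{i=1}^{d-1}F_{ji}\sum_{k<M}e'_i(x+k)u'_k(x)\in u'_M(x)A^-(x+M)\,\cR,
\end{equation}
provided that no denominator vanishes.
\end{prop}

\begin{proof}
\emph{Step 1: summation in blocks.} The $a_j$ are congruent modulo $nX$ and $m$ is even, so
\[
\frac{W(y+1)}{W(y)}=\prod_j\frac{\rho(y+a_j)}{\rho(y+1-a_j)}.
\]
Let $0\le k<n$. Then $y+k+a_j\in nX$ only for $k=N$, and $y+k+1-a_j\in nX$ only for $k=n-1$. Induction gives
\[
W(y)\,u_{nl+k}(y)=u'_l(x)\,W(y+nl+k)\times
\begin{cases}1,&k\le N,\\ A^+(x+l),&k>N.\end{cases}
\]
Introduce the series
\[
L_j(x)=\sum_{k=0}^N(e_jW)\big(nx+k-\tfrac N2\big),\qquad
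C_j(x)=\sum_{k=N+1}^{n-1}(e_jW)\big(nx+k-\tfrac{N+n}2\big).
\]
They lie in $\cA$, and they are odd because $e_jW$ is odd. The first term in \eqref{frob} equals
\[
\sum_{l<M}u'_l(x)\big\{L_j(x+l)+A^+(x+l)C_j(x+l+\tfrac12)\big\}.
\]

Define $\partial P(x)=A^+(x)P(x+\frac12)-A^-(x)P(x-\frac12)$. Since $A^-(x)=0$ for $x\in\{b_1,\dots,b_m\}$, telescoping gives
\begin{equation}\label{tel}
\sum_{l<M}u'_l(x)\,\partial P(x+l)=u'_M(x)A^-(x+M)P(x+M-\tfrac12).
\end{equation}
Moreover, $L_j(x)+A^+(x)C_j(x+\frac12)=\widetilde L_j(x)+\frac12\partial C_j(x)$, where
\[
\widetilde L_j(x)=L_j(x)+\tfrac12\big\{A^+(x)C_j(x+\tfrac12)+A^-(x)C_j(x-\tfrac12)\big\}.
\]
The series $\widetilde L_j\in\cA$ is odd. It has the same symbol as $L_j$, since $\varpi^m$ divides $A^\pm$. By \eqref{tel}, it suffices to write
\begin{equation}\label{red}
\widetilde L_j=\sum_{i=1}^{d-1}F_{ji}e'_i+\partial P_j
\end{equation}
with $F$ as stated and $P_j(X)\subset\cR$.

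\emph{Step 2: the symbol of $L_j$.} Shifts do not change symbols, so we may replace each $b_i$ by $0$ in the factors of $W(nx+k-N/2)$, and we may replace $G(nx+k-N)$ by $G(nx+k+n-N)$. By \eqref{refl}, for $0\le k\le N$ the series $W(nx+k-N/2)$ therefore has the symbol of
\[
\nu^m\frac{G(nx+k+n-N)^m}{G(nx+k+1)^m}=\nu^m\br{nx+k+1}_{n-N-1}^m.
\]
For $N<k<n$, the product on the right contains $\br{n(x+1)}^m$ and has symbol zero. Thus $L_j$ has the symbol of
\[
\nu^m\sum_{k=0}^{n-1}f(nx+k),\qquad f(y)=e_j(y-N/2)\,\br{y+1}_{n-N-1}^m.
\]

In (P), the polynomial $f$ has degree at most $2d(p-N)-3\le2(d-\ell)p-3$. Over $\mathbb F_p$, the sum $\sum_kf(z+k)$ is a polynomial in $z^p-z$, and its degree in $z$ is at most $\deg f-(p-1)$. Its degree in $z^p-z$ is therefore less than $2(d-\ell)-1$. Modulo $z^m$, the element $z^p-z$ is the symbol of $\br x'$.

In (Q), $f$ is a Laurent polynomial in $q^{dy}$, with exponents of absolute value at most $d(n-N)-1<(d-\ell)n$. On symbols, the sum over $k$ keeps only the exponents divisible by $n$. The result is the symbol of a Laurent polynomial in $q^{dn^2x}$, with exponents of absolute value less than $d-\ell$.

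Since $L_j$ is odd, in both settings its symbol is a linear combination of the symbols of the $e'_i$ with $i<d-\ell$.

\emph{Step 3: reduction.} Put $\tilde e_i=\varpi^{1-2i}e'_i$. This series starts with a unit times $x^{2i-1}$, and its coefficient of $x^{2i-1+k}$ is divisible by $\varpi^k$. Hence
\[
\widetilde L_j=\sum_{i\ge1}h_i\tilde e_i,\qquad v(h_i)\ge w(2i-1).
\]
By Step 2, we have the stronger bound $v(h_i)\ge2i$ for $d-\ell\le i\le d$. In particular $v(h_d)\ge m$.

For $s\ge0$, comparison of leading terms gives
\[
\varpi^{-m}\partial\big((\br x'/\varpi)^{2s}\big)=\varpi^{-1}\br{t+s}'\,\tilde e_{d+s}+\sum_{i<d+s}\kappa_i\tilde e_i,\qquad\kappa_i\in\cR.
\]
Put $\delta_s=\prod_{k=0}^s\varpi^{-1}\br{t+k}'$. By induction, $\delta_s\tilde e_{d+s}$ is an $\cR$-linear combination of $\tilde e_1,\dots,\tilde e_{d-1}$ and the functions $\varpi^{-m}\partial((\br x'/\varpi)^{2k})$ with $k\le s$.

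In (Q), $\delta_s$ is a unit. In (P), the numbers $D(t+k)$ with $0\le k\le s$ are distinct positive integers below $D(d+s)$. Thus $v(\delta_s)=0$ for $s\le d$, while for $s>d$
\[
v(\delta_s)\le\frac{D(d+s)}{p-1}\le\frac s2.
\]
For $s\ge1$ we have $v(h_{d+s})\ge m+(2s-1)/3$. So in all cases $h_{d+s}/\delta_s$ lies in $\varpi^m\cR$, and it tends to zero as $s\to\infty$.

Summing over $s$ gives \eqref{red}, with $P_j(X)\subset\cR$ and $F_{ji}\equiv\varpi^{1-2i}h_i\pmod{\varpi^3}$. Thus $F_{ji}\in\cR$, and $\varpi\mid F_{ji}$ for $i\ge d-\ell$. All the estimates are uniform in $b$, so the entries of $F$ are regular.
\end{proof}

We next evaluate $\det F$. In (P), when $t$ and $c$ are integers, define a column vector $\beta(b)$ by
\[
\beta_j(b)=\text{the coefficient of $z^{j-d+t}$ in }\exp\bigg(-\sum_{i\ge1}\sum_{k=1}^m\frac{B_{2i+1}(b_k)}{i(2i+1)}z^i\bigg),\qquad1\le j\le d-1.
\]
Define $\beta(a)$ in the same way, with $a$ and $c$ in place of $b$ and $t$.

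\begin{prop}\label{propdet}
We have
\begin{equation}\label{det}
\det F=(-1)^{N\binom d2}\,\nu^{d(d-1)}\,\frac{\br{t-\ell}'_\ell}{G(c)}\prod_{1\le i<j\le m}G(a_i+a_j).
\end{equation}
In {\rm(P)}, if $t$ is an integer, then
\begin{equation}\label{res}
F\cdot\big(p^{2(j-d+t)}\beta_j(b)\big)_{j}=-\beta(a).
\end{equation}
In {\rm(Q)}, the last column of $F$ is $(0,\dots,0,\nu^{m+1})^{\mathsf T}$.
\end{prop}

\begin{proof}
Consider points $b=(x_1,\bar x_1,\dots,x_d,\bar x_d)$ such that $x_i+\bar x_i=-K_i$ for $i<d$, where the $K_i$ are nonnegative integers. Require also that none of the numbers $2b_j$ and $b_j\pm b_k$ $(j\ne k)$ is an integer, apart from the sums $x_i+\bar x_i$. Such points are $p$-adically dense in (P) and Zariski dense in (Q). By regularity, it suffices to prove the assertions at these points.

The vector $a=(y_1,\bar y_1,\dots,y_d,\bar y_d)$ then has the same shape. We have $y_i+\bar y_i=-N_i$ with $N_i=nK_i+N$ for $i<d$, and $y_d+\bar y_d=c+|N|$, where $|N|=\sum_{i<d}N_i$. Put
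\[
\gamma_{ji}=\sum_{k=0}^{N_i}e_j(y_i+k)u_k(y_i),\qquad
\gamma'_{ji}=\sum_{k=0}^{K_i}e'_j(x_i+k)u'_k(x_i)\qquad(1\le i,j\le d-1).
\]
For $M>K_i$ both sums in \eqref{frob} terminate and $u'_M(x_i)=0$. Hence
\begin{equation}\label{per}
W(y_i)\gamma_{ji}=\sum_lF_{jl}\gamma'_{li}.
\end{equation}

We use the $C_r$ Jackson summation of Denis and Gustafson \cite{DG} and of Milne and Lilly \cite{ML}. It is the first formula of \cite[Section 1.3.2]{RW}, with elliptic nome zero. Let two of its four free parameters tend to $0$ and $\infty$ with fixed product. In symmetric brackets, the resulting ${}_6\phi_5$ summation reads
\begin{multline}\label{milne}
\det(\gamma_{ji})=\prod_{i<d}\br{2y_i}\prod_{i<j<d}\br{y_j-y_i}\br{y_i+y_j}\\
\times\frac{\prod_{i,j<d}\br{1+y_i+y_j}_{N_i}}{\prod_{i<j<d}\br{1+y_i+y_j}_{N_i+N_j}}\cdot
\frac{\br{1-y_d-\bar y_d}_{|N|}}{\prod_{i<d}\br{1+y_i-y_d}_{N_i}\br{1+y_i-\bar y_d}_{N_i}}.
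\end{multline}
This is an identity of rational functions, and (P) is its limit as $q\to1$. So it holds in both settings, and it also holds for $\gamma'$ with $x_i,K_i$ and primed brackets.

\emph{Normalization.} Choose any nowhere vanishing function $H'$ on $X\setminus\Z_{\le0}$, with values in the fraction field of $\cR$, such that $H'(1)=1$ and $H'(x+1)=\br x'H'(x)$. Define
\begin{equation}\label{H}
H(nx-k)=G(nx-k)H'(x)\qquad(0\le k<n).
\end{equation}
Then $H(1)=1$ and $H(y+1)=\br yH(y)$. If $y=nx-N$, then \eqref{refl} and \eqref{H} give
\begin{equation}\label{H2}
\frac{H(y)}{H'(x)}=G(y),\qquad\frac{H'(1-x)}{H(1-y)}=\frac{(-1)^N}{\nu}G(y),
\end{equation}
whenever the terms are defined. For $i<d$, put
\[
\mu_i=\frac{(-1)^{N_i}}{H(1+N_i)}\cdot\frac{\prod_{a_j\ne\bar y_i}H(y_i+a_j)}{\prod_jH(1+y_i-a_j)},
\]
and define $\mu'_i$ likewise from $b$, $K_i$ and $H'$. Since $N_i\equiv K_i+N\pmod2$, formulas \eqref{refl}, \eqref{H} and \eqref{H2} yield $\mu_i=\nu^{-m-1}W(y_i)\mu'_i$. Thus \eqref{per} becomes the matrix identity
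\begin{equation}\label{per2}
(\mu_i\gamma_{ji})_{j,i}=\nu^{-m-1}F\cdot(\mu'_i\gamma'_{ji})_{j,i}.
\end{equation}

\emph{The determinant.} Multiply \eqref{milne} by $\prod_i\mu_i$. For $i<j<d$, put $\sigma=y_i+y_j$, $\delta=y_i-y_j$ and $L=N_i+N_j+1$. The factors involving this pair combine by
\[
\frac{\br\sigma\br{1+\sigma}_{N_i}\br{1+\sigma}_{N_j}}{\br\sigma_{N_i+1}\br\sigma_{N_j+1}\br{1+\sigma}_{N_i+N_j}}=\frac1{\br\sigma_L},\qquad
\frac{\br{-\delta}}{\br{\delta-N_j}_{N_j+1}\br{-\delta-N_i}_{N_i+1}}=\frac{(-1)^{N_i}}{\br{\delta-N_j}_L}.
\]
Also $\br{1-y_d-\bar y_d}_{|N|}=(-1)^{|N|}H(y_d+\bar y_d)/H(c)$. We obtain
\[
\det(\mu_i\gamma_{ji})=\frac{H(y_d+\bar y_d)}{H(c)}\cdot\frac{\prod_{i<j<d}(-1)^{N_i}}{\prod_{i<d}H(1+N_i)}\prod_{i<j\le d}\frac{H(y_i+y_j)H(y_i+\bar y_j)}{H(1-\bar y_i-\bar y_j)H(1-\bar y_i-y_j)}.
\]
The same formula holds for the primed determinant, with $t$ in place of $c$. In particular, that determinant is nonzero.

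Divide the two formulas. Each $a_i+a_j$ equals $n(b_i+b_j)-N$, so \eqref{H2} applies, and $H(c)=G(c)H'(t-\ell)$ by \eqref{H}. The quotient is
\[
(-1)^{N\binom{d-1}2+N(d-1)}\,\nu^{-(d+1)(d-1)}\,\frac{\br{t-\ell}'_\ell}{G(c)}\prod_{i<j}G(a_i+a_j).
\]
By \eqref{per2}, it also equals $\nu^{-(m+1)(d-1)}\det F$. This proves \eqref{det}.

\emph{The residue relation.} Suppose that $t$, and hence $c$, is an integer. Group the parameters in pairs in
\[
\omega(y)=\prod_j\frac{H(y+a_j)}{H(1+y-a_j)}.
\]
This shows that $\omega$ is a rational function of $\xi=\br y^2$, namely
\[
\omega=\frac{\prod_{k=1}^{c+|N|-1}\big(\xi-\br{\bar y_d-k}^2\big)}{\prod_{i<d}\prod_{k=0}^{N_i}\big(\xi-\br{y_i+k}^2\big)}.
\]
Its expansion at infinity begins with $\xi^{c-d}$. The residue of $\xi^{j-1}\omega$ at $\xi=\br{y_i+k}^2$ is $\mu_ie_j(y_i+k)u_k(y_i)$. Hence $\sum_i\mu_i\gamma_{ji}$ is the coefficient of $\xi^{-j}$ in the expansion of $\omega$ at infinity. The same holds for the primed quantities.

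In (P), these coefficients are $\beta_j(a)$ and $p^{2(j-d+t)}\beta_j(b)$. To see this, expand $\log\omega$ at infinity and use $B_k(x+1)-B_k(x)=kx^{k-1}$ and $B_k(1-x)=(-1)^kB_k(x)$. In (Q) we have $c=t=1$, so both coefficient vectors equal $(0,\dots,0,1)^{\mathsf T}$. Summing the columns in \eqref{per2} proves the last two assertions.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

Work in (P), and take every $b_j=\alpha'/2$, so that every $a_j=\alpha/2$. Then $W(\alpha/2)=\Gamma_p(\alpha)^{2d}$. Let $\sigma_\alpha(M)\in\Z_p^{d-1}$ be the column vector with entries
\[
\sum_{k<M}2(k+\alpha/2)^{2j-1}\frac{(\alpha)_k^{m}}{k!^m},\qquad1\le j\le d-1.
\]
The number $(\alpha')_M/M!$ lies in $\Z_p$, and $A^-(\alpha'/2+M)=(pM)^m$. So Proposition \ref{propF} gives
\begin{equation}\label{step}
\sigma_\alpha(pM)\equiv\Psi_\alpha\,\sigma_{\alpha'}(M)\pmod{(pM)^m},\qquad
\Psi_\alpha=\Gamma_p(\alpha)^{-2d}\,F\,\operatorname{diag}\big((-p)^{2i-1}\big)_{i}.
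\end{equation}
By Lemma \ref{lemG}, $G(\alpha)=(-1)^{N+1}\Gamma_p(\alpha)$ and $G(c)=(-1)^{dN+\ell+1}\Gamma_p(c)$. Hence \eqref{det} becomes
\begin{equation}\label{detPsi}
\det\Psi_\alpha=(-1)^{N\binom d2}\,p^{(d-1)^2+\ell}\,(t-\ell)_\ell\,\frac{\Gamma_p(\alpha)^d}{\Gamma_p(d\alpha)}.
\end{equation}

The number $(t-\ell)_\ell$ is a $p$-adic unit, so $v(\det F)=\ell$. The last $\ell$ columns of $F$ are divisible by $p$, and dividing them by $p$ therefore leaves a matrix in $GL_{d-1}(\Z_p)$. It follows that
\begin{equation}\label{rows}
\text{row $i$ of }p^m\Psi_\alpha^{-1}\text{ is divisible by }
\begin{cases}p^{m-2i+1},&i<d-\ell,\\ p^{m-2i},&i\ge d-\ell.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Vandermonde's formula, $S_\alpha(\bM)=\det(\sigma_\alpha(M_1),\dots,\sigma_\alpha(M_{d-1}))$. Write $\Psi_j=\Psi_{\alpha_{j-1}}$. Put $\kappa_j=3$ if $\ell_j=0$, and $\kappa_j=2$ otherwise. By \eqref{rows}, the matrix $p^m\Psi_j^{-1}$ is divisible by $p^{\kappa_j}$.

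For $0\le j\le s$, put
\[
Y_j(M)=(\Psi_{j+1}\cdots\Psi_s)^{-1}\sigma_{\alpha_j}(p^{s-j}M).
\]
The vector $Y_s(M)$ is integral. For $1\le j\le s$, \eqref{step} shows that $Y_{j-1}(M)-Y_j(M)$ is the image of an integral vector under $(p^m\Psi_s^{-1})\cdots(p^m\Psi_j^{-1})$. Hence every $Y_j(M)$ is integral, and
\[
Y_0(M)\equiv Y_1(M)\pmod{p^{\kappa_1+\dots+\kappa_s}}.
\]
Take determinants over $M=M_1,\dots,M_{d-1}$, and multiply by $\det(\Psi_1\cdots\Psi_s)$. We get
\[
S_\alpha(p^s\bM)\equiv\det\Psi_1\cdot S_{\alpha'}(p^{s-1}\bM)\pmod{p^E},\qquad E=\sum_{j=1}^s\big(v(\det\Psi_j)+\kappa_j\big).
\]
Formula \eqref{detPsi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\beta^\alpha$ be the vector whose $j$-th entry is the coefficient of $z^{j-d+c}$ in $\Theta_\alpha(z)$, for $1\le j\le d-1$. Its entries are $p$-integral because $p>2d$, and its entry with $j=d-c$ equals $1$. Thus
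\[
V_\alpha=\Z_p^{d-1}/\Z_p\beta^\alpha
\]
is free of rank $d-2$, and $\det(\,\cdot\,,\dots,\,\cdot\,,\beta^\alpha)$ is a unimodular alternating form on it.

We claim that
\begin{equation}\label{bord}
T_\alpha(\bM)=(c-1)!\,\det\big(\sigma_\alpha(M_1),\dots,\sigma_\alpha(M_{d-2}),\beta^\alpha\big).
\end{equation}
If the last column is replaced by $(\xi^{j-1})_j$, Vandermonde's formula turns the determinant into
\[
\sum_{\bk<\bM}U_\alpha(\bk)\prod_i\big(\xi-(k_i+\alpha/2)^2\big).
\]
Replacing each $\xi^{j-1}$ by $\beta^\alpha_j$ turns the last product into $\theta_\alpha(\bk)/(c-1)!$. This proves \eqref{bord}.

By \eqref{res},
\[
\Psi_\alpha\beta^{\alpha'}=p^{2(d-t)-1}\Gamma_p(\alpha)^{-2d}\beta^\alpha.
\]
So $\Psi_\alpha$ induces a map $\overline\Psi_\alpha:V_{\alpha'}\to V_\alpha$. Its determinant, with respect to the above forms, is $\det\Psi_\alpha$ divided by this scalar. Use \eqref{detPsi}, together with $\ell=t-1$ and $\Gamma_p(c)=(-1)^c(c-1)!$. We find
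\begin{equation}\label{detbar}
\det\overline\Psi_\alpha=(-1)^{c+N\binom d2}\,p^{(d-2)^2+3\ell}\,\frac{(t-1)!}{(c-1)!}\,\Gamma_p(\alpha)^{3d}.
\end{equation}

If $\ell>0$, then $p^m\overline\Psi_\alpha^{\,-1}$ is divisible by $p^2$, by \eqref{rows}. If $\ell=0$, then $\beta^{\alpha'}=(0,\dots,0,1)^{\mathsf T}$, so only the rows $i\le d-2$ matter in $V_{\alpha'}$. In that case \eqref{rows} gives divisibility by $p^5$.

Now repeat the proof of Theorem \ref{thmB} in the modules $V_{\alpha_j}$. Take $\kappa_j=5$ if $\ell_j=0$, and $\kappa_j=2$ otherwise. By \eqref{bord} and \eqref{detbar}, this gives the stated congruence, with
\[
E=\sum_{j=1}^s\big((d-2)^2+3\ell_j+\kappa_j\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmC}}

Work in (Q), with $r=d-2$, $N=(n-1)/d$ and every $a_j=b_j=1/(2d)$. Put
\[
\sigma_j(M)=\sum_{k<M}e_j\big(k+\tfrac1{2d}\big)\frac{\br{1/d}_k^m}{\br1_k^m},
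\]
and let $\sigma'_j(M)$ be the primed sum. Vandermonde's formula gives
\begin{align*}
\det(\sigma_j(M_i))_{i,j\le r}&=(q-1)^{r^2}q^{-r(r+1)/4}\,T(\bM;q),\\
\det(\sigma'_j(M_i))_{i,j\le r}&=(q^{n^2}-1)^{r^2}q^{-n^2r(r+1)/4}\,T(\bM;q^{n^2}).
\end{align*}

Let $F_0$ be the upper left $r\times r$ block of $F$. By Proposition \ref{propdet}, $\det F_0=n^{-m-1}\det F$ is a unit, and $F_{j,d-1}=0$ for $j\le r$. We also have $W(1/(2d))=(nG(1/d))^m$ and $u'_M(1/(2d))\in\cR$. So \eqref{frob} gives
\[
(nG(1/d))^m\,F_0^{-1}\big(\sigma_j(nM)\big)_{j\le r}\equiv\big(\sigma'_j(M)\big)_{j\le r}\pmod{\varpi^m}.
\]
The $j$-th entry on the right is divisible by $\varpi^{2j-1}$, and $m-(2j-1)\ge5$ for $j\le r$. Take determinants and use \eqref{det}. Modulo $\varpi^{r^2+5}$, we obtain
\begin{equation}\label{qmain}
T(n\bM;q)\equiv(-1)^{N\binom d2}\,n^{-d^2+d-1}\,G(1/d)^{3d}\,[n^2]^{r^2}q^{(1-n^2)r(r+1)/4}\,T(\bM;q^{n^2}).
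\end{equation}

It remains to compute $G(1/d)$ modulo $\varpi^5$. With $L=nx+N$, put
\[
g(x)=(-1)^Nq^{d(L(L+1)-n^2x(x+1))/4}\,G(L+1).
\]
The exponent of $q$ is a constant plus a multiple of $nx$. Hence $g\in\cR[[\varpi x]]$ by Lemma \ref{lemG}, and modulo $\varpi^5$ it is a polynomial in $x$ of degree at most $4$. For integers $l\ge0$, the recurrence for $G$ gives
\[
g(l)=\frac{(q^d;q^d)_{ln+N}}{(q^{dn^2};q^{dn^2})_l}.
\]
Lagrange interpolation at $l=0,\dots,4$ therefore yields $g(-1/d)\equiv g_n(q)\pmod{\varpi^5}$.

At $x=-1/d$ we have $L=-1/d$. Using \eqref{refl}, we get
\[
G(1/d)=\frac{(-1)^Nn}{G(1-1/d)}\equiv\frac{n\,q^{(n^2-1)(d-1)/(4d)}}{g_n(q)}\pmod{\varpi^5}.
\]
Substitute this into \eqref{qmain}, noting that $\varpi^{r^2}$ divides $[n^2]^{r^2}$. Finally,
\[
-d^2+4d-1=3-r^2,\qquad3(d-1)-r(r+1)=(d-1)(5-d),\qquad N\tbinom d2=\tfrac{(n-1)(d-1)}2,
\]
and the theorem follows. \qed

\end{document}
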